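# Period-n eigenstates with arbitrary polarization patterns in a fiber laser mode-locked by nonlinear polarization rotation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simulations of a fiber laser mode-locked by nonlinear polarization rotation have shown that the two polarization components of a period-doubled pulse can alternate synchronously or asynchronously, and that one of them can stay period-one. We prove that the coupled Ginzburg-Landau round-trip model supports much more. For every period n ≥ 2 and every polarization basis, an open set of cavities has an exponentially stable pulse whose two component energies follow any two prescribed n-periodic patterns, to any accuracy, up to offsets and positive scale factors. In particular, all five asynchronous forms of period tripling occur. We also obtain period tripling of one component while the energy of the other is exactly period-one. The construction is asymptotic, and its parameters are far from those previously simulated.

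## 1. Introduction

A pulse in a ring laser may reproduce itself only after two, three or n round trips. Such period multiplication is common in nonlinear systems, and fiber lasers display it readily because the pulse accumulates a large nonlinear phase on each pass.

Period-doubled and longer-period solitons have been found in Ginzburg-Landau simulations [1] and in experiments [2,3]. They are often explained by a scalar map built from assumed gain and loss curves [4]. For lumped models that retain the pulse shape, Shinglot and Zweck determined the essential spectrum of the linearized round trip, assuming that a periodically stationary pulse exists [5].

Fiber birefringence adds a second question: how do the two polarization components share the oscillation? Anti-phase period doubling was reported in a laser without a polarizer [6], and slow breathing has been linked to desynchronization of the two components [7]. The closest work is that of Yao et al. [8], who simulated the round-trip model [9] of a laser mode-locked by nonlinear polarization rotation (NPR). They found three period-doubling "eigenstates": synchronous, asynchronous, and one with a period-one component. For period tripling, their preprint reports only the synchronous state and anticipates others. We know of no existence or stability proof for these states, and of no result on which patterns are possible at period n.

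In this paper we prove that, for every n, all orderings of the two component energies occur in stable pulses. We use the polarization instability of the fast axis [10,11] as a narrow temporal gate. Intensity discrimination by birefringent fibers [12] and Gaussian pulse shaping by a gate and a gain filter [13] are classical ideas. Here they yield an explicit scalar map, derived from the propagation equations with control of all small perturbations of the pulse.

## 2. Fiber laser setup and theoretical model

The unidirectional ring is

P → PC1 → EDF → SMF1 → SMF2 → OC → SMF3 → PC2 → P.

P is the polarizer, PC1 and PC2 are polarization controllers, and EDF is the erbium-doped fiber. The output coupler OC keeps a fraction T of the power in the ring. These are the kinds of element used in [8], but we place the single-mode fibers (SMF) after the amplifier and let each have its own coefficients.

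In each fiber, the field $\mathbf U=(u,v)$ obeys

$$
\begin{aligned}
u_z&=i\beta u-\delta u_t+\mathcal Lu+i\gamma\left(|u|^2+\tfrac23|v|^2\right)u+\tfrac{i\gamma}{3}v^2u^*,\\
v_z&=-i\beta v+\delta v_t+\mathcal Lv+i\gamma\left(|v|^2+\tfrac23|u|^2\right)v+\tfrac{i\gamma}{3}u^2v^*,\\
\mathcal L&=-\tfrac{ik''}{2}\partial_t^2+\tfrac{k'''}{6}\partial_t^3+\tfrac g2\left(1+\Omega_g^{-2}\partial_t^2\right).
\end{aligned}\tag{1}
$$

Here $g=0$ in the SMFs, while in the EDF

$$
g=G\exp\left[-\frac1{P_{\rm sat}}\int(|u|^2+|v|^2)\,dt\right].\tag{2}
$$

These are the equations of [8,9], with the third-order dispersion in its usual energy-conserving form. All variables are dimensionless. The fiber axes are aligned, so a change in the sign of β represents a 90° splice.

The vector $p$ collects all fiber coefficients and lengths, the controller settings and T. Let $\mathcal R_p$ be the round-trip map from one EDF exit to the next. It commutes with time shifts and constant phase factors. We remove these by the operation Π, which moves the maximum of $|u|$ to $t=0$ and makes $u(0)$ positive. Near a Gaussian pulse, Π is a $C^1$ map from the Sobolev space $H^5$ to $H^4$.

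A **stable period-n pulse** is an orbit of $\Pi\mathcal R_p$ in $H^4(\mathbb R;\mathbb C^2)$, of minimal period n, whose linearization over one period has spectral radius less than one. All small perturbations of such a pulse decay exponentially, up to a shift and a phase.

The output is analyzed in an orthonormal basis $\mathbf e_1=(\cos\theta,e^{i\Phi}\sin\theta)$, $\mathbf e_2\perp\mathbf e_1$. The choice θ = 0 gives the components u and v. On pass k, the component energies arriving at the coupler are

$$
E_j(k)=\int|\mathbf e_j^\dagger\mathbf U|^2dt,\qquad E(k)=E_1(k)+E_2(k).
$$

We call the components synchronous if $E_1$ and $E_2$ rank the n passes in the same order.

The proof starts from the reference cavities in Table 1 and then perturbs all their parameters.

**Table 1. Reference cavities** ($\tau=1/\sqrt2$, and $\delta=k'''=0$ in all fibers)

| Fiber | Length | β | γ | k″ |
|---|---|---|---|---|
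| EDF | 1 | 0 | 0 | $C/(1+C^2)$ |
| SMF1 | $\nu N$ | $-1/2$ | 3 | 0 |
| SMF2 | $\sqrt3\,\tau N$ | $1/2$ | 3 | 0 |
| SMF3 | $\sqrt3(1-\tau)N/T$ | $T/2$ | 3 | 0 |

PC1 launches the polarization $(\cos\varepsilon,\sin\varepsilon)$, and PC2 with P selects v. The gain parameters are

$$
\Omega_g^2=(1+C^2)\Gamma,\qquad P_{\rm sat}=\rho\varepsilon\Omega_g^2,\qquad G=\frac{P_{\rm sat}}{E_0}e^{E_0/P_{\rm sat}},\tag{3}
$$

where $\Gamma=2\ln(1/\varepsilon)$ and $E_0=\sqrt\pi(1+c/N)$.

The constants are chosen in this order: $|C|$ large, then $c$, then $\nu>0$ small, $N$ large, $\rho>0$, and $\varepsilon>0$ small. We let $N\to\infty$ along a sequence for which $e^{3iN}\to1$ and $e^{3i\tau N}\to1$. Such a sequence exists by Dirichlet's approximation theorem. We also write

$$
\sigma=\frac1{1+iC},\quad \Lambda=\frac{1+C^2}{2},\quad \phi(t)=e^{-t^2/2\sigma},\quad K=e^{\sigma\partial_t^2/2},\quad b(\psi)=\frac{\|\psi_t\|^2}{\|\psi\|^2}.
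$$

Unlabelled norms are $L^2$ norms. Note that $|\phi|^2=e^{-t^2}$, and that K is a constant times convolution with φ.

## 3. Analytical results

### 3.1 Eigenstates of arbitrary period

**Theorem 1.** Fix $n\ge2$, $T\in(0,1)$, an analysis basis, two real n-periodic sequences $a^{(1)}_k,a^{(2)}_k$, and $\eta>0$. There is an open set of parameters p, containing cavities with the given T, in which the laser has a stable period-n pulse satisfying

$$
\left|\frac{E_j(k)-\bar E_j}{\Delta_j}-a^{(j)}_k\right|<\eta\qquad(j=1,2;\ \text{all }k)\tag{4}
$$

for some constants $\bar E_j$ and $\Delta_j>0$.

For $0<\theta<\pi/2$, one can also require $\Delta_1=\Delta_2$ and $|E_2(k)/E_1(k)-\tan^2\theta|<\eta$. For θ = 0, the statement also holds with the energies replaced by $|u|^2$ and $|v|^2$ at the peak of the total power.

Thus all $(n!)^2$ pairs of rankings occur. For period tripling, the second component can be synchronous with the first, lag it by one or two passes, or interchange any two of its three ranks. Because the parameter set is open, it includes cavities in which every coefficient of Eq. (1) is nonzero.

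An exactly period-one component requires equalities, which Eq. (4) does not provide. The next result supplies them.

**Theorem 2.**

(a) There is a continuous one-parameter family of cavities with stable period-2 pulses in which u and v are synchronous at one end and asynchronous at the other. At an intermediate point, the energy of v is exactly period-one while that of u is period-two.

(b) There is an open set of cavities with a stable period-3 pulse and the following property. Each has an analysis basis in which $E_1$ is exactly constant and $E_2$ takes three distinct values. The splitting ratio can be as close to 1:1 as desired.

We will repeatedly use a standard persistence principle.

**Lemma 1.** Let $\mathcal F_\mu$ be $C^1$ maps of a Banach space, defined near a periodic orbit $\{z_k\}$ of $\mathcal F_0$ whose linearization over one period has spectral radius less than one. Suppose that $\mathcal F_\mu(z)$ and $D\mathcal F_\mu(z)$ are continuous in $(\mu,z)$ at each $(0,z_k)$. Then, for small μ, $\mathcal F_\mu$ has an orbit with the same minimal period and spectral radius less than one. It converges to $\{z_k\}$ as $\mu\to0$.

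*Proof.* Choose an equivalent norm in which $\|D\mathcal F_0^n(z_0)\|<1$. For small μ, the map $\mathcal F_\mu^n$ is a uniform contraction of a small ball about $z_0$ into itself. ∎

### 3.2 The polarization gate

In a reference cavity, the field leaving the EDF is $\psi(t)(\cos\varepsilon,\sin\varepsilon)$. The passive fibers act separately at each t and conserve the total power $I=|\psi(t)|^2$, apart from the coupler loss. After rescaling the field by $\sqrt T$ and the distance by T, SMF3 is simply a continuation of SMF2.

Equation (1) is then an ordinary differential equation, smooth in I and ε. Its solution is

$$
(u,v)=\psi\,e^{i\int(\beta+3I)dz}\left(1+O(\varepsilon^2),\ \varepsilon[w+O(\varepsilon^2)]\right),
$$

where $w(0)=1$ and

$$
(\operatorname{Re}w)_z=2(\beta+I)\operatorname{Im}w,\qquad(\operatorname{Im}w)_z=-2\beta\operatorname{Re}w.
$$

The error estimates also hold for derivatives in I, on bounded intervals.

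Put $\lambda=\sqrt{2I-1}$, $\omega=\sqrt{2I+1}$, $Y_1=\cosh(\nu N\lambda)$ and $Y_2=\lambda^{-1}\sinh(\nu N\lambda)$. At the coupler, w equals

$$
W_\tau(I)=(Y_1+iY_2)\cos(\sqrt3\tau N\omega)+(\omega Y_2-iY_1/\omega)\sin(\sqrt3\tau N\omega).\tag{5}
$$

At the polarizer it equals $W_1(I)$. The polarizer therefore transmits $\varepsilon f$, where, as $\varepsilon\to0$, f tends in $C^1(H^4\to L^2)$ to a nonzero constant times

$$
f=\psi\,S_N\big(N(|\psi|^2-1)\big),\qquad S_N(y)=2e^{-\nu N}e^{3i(\nu+\sqrt3)y}\,W_1(1+y/N).\tag{6}
$$

At $I=1$ we have $\lambda=\lambda'=1$, $\omega=\sqrt3$ and $\omega'=1/\sqrt3$. Hence, as $N\to\infty$, locally uniformly with derivatives,

$$
2e^{-\nu N}W_\tau(1+y/N)\to\sum_\pm A_\pm e^{(\nu\pm i\tau)y},\qquad S_N(y)\to S(y)=\sum_\pm A_\pm e^{\zeta_\pm y},\tag{7}
$$

with

$$
A_\pm=\tfrac12(1\mp\sqrt3)\left(i\mp1/\sqrt3\right),\qquad\zeta_\pm=\nu+i(3\nu+3\sqrt3\pm1).
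$$

In particular, $|A_+/A_-|=2-\sqrt3<1$.

For every fixed $y_0$, we also have the N-independent bound

$$
|S_N^{(j)}(y)|\le{\rm const}\cdot e^{\nu y/4}\qquad(-N\le y\le y_0,\ j=0,1,2).\tag{8}
$$

For $I\ge3/4$, this follows from Eq. (5), because $\lambda\le I$ and each y-derivative brings only a bounded factor. For $0\le I\le3/4$, the functions $Y_1,Y_2$ are entire in $\lambda^2$, and $\operatorname{Re}\lambda\le1/\sqrt2$. The left side of Eq. (8) is then at most a power of N times $e^{-\nu N(1-1/\sqrt2)}$. This suffices because $1-1/\sqrt2>1/4$ and $y\ge-N$. The same bound holds for $e^{-\nu N}W_\tau(1+y/N)$.

### 3.3 The saturated amplifier

**Lemma 2.** Let the input to the reference EDF be $\varepsilon f$, with f near a fixed nonzero function in $L^2$. As $\varepsilon\to0$, its output ψ converges in $C^1(L^2\to H^5)$ to $\sqrt{E_0}\,Kf/\|Kf\|$. Moreover,

$$
\|\psi\|^2=E_0-\rho\varepsilon\,b(\psi)+o(\varepsilon).\tag{9}
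$$

*Proof.* Write $\int_0^zg\,dz=\Gamma+r$. Dispersion does not change the energy, which is therefore

$$
\mathcal E(r)=e^r\left\|\exp\left[\tfrac12\left(\operatorname{Re}\sigma+r/\Omega_g^2\right)\partial_t^2\right]f\right\|^2\le e^r\|f\|^2,\qquad r\ge-\Gamma.
$$

By Eq. (2), the exit value R of r and the output satisfy

$$
\int_{-\Gamma}^Re^{\mathcal E(r)/P_{\rm sat}}dr=G,\qquad\psi=e^{R/2}e^{R\partial_t^2/2\Omega_g^2}Kf.\tag{10}
$$

As $\varepsilon\to0$, we have $\Omega_g\to\infty$ and $P_{\rm sat}\to0$. On bounded r-intervals, $\mathcal E\to e^r\|Kf\|^2$ together with its derivatives. Also $\mathcal E'/\mathcal E=1-b/\Omega_g^2$, with b evaluated on the current field.

Fix $r_0$ with $e^{r_0}\|f\|^2\le E_0/2$. The range $r<r_0$ contributes at most $(\Gamma+|r_0|)e^{E_0/2P_{\rm sat}}$ to the integral. For bounded R with $3E_0/4\le\mathcal E(R)\le2E_0$, integration by parts on the remaining range shows that the whole integral is

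$$
\frac{P_{\rm sat}}{\mathcal E'(R)}e^{\mathcal E(R)/P_{\rm sat}}\,[1+O(P_{\rm sat})].
$$

The integral increases with R and crosses G within this interval. Comparison with Eq. (3) first gives $\mathcal E(R)-E_0=O(P_{\rm sat})$, and then

$$
\mathcal E(R)=E_0+P_{\rm sat}\ln(1-b/\Omega_g^2)+O(P_{\rm sat}^2).
$$

This proves Eq. (9).

Let a dot denote the derivative in a unit direction of f. Differentiating Eq. (10) and using the same endpoint estimate gives

$$
\dot R=-\frac1{P_{\rm sat}}\int_{-\Gamma}^Re^{[\mathcal E(r)-\mathcal E(R)]/P_{\rm sat}}\dot{\mathcal E}(r)\,dr=-\frac{\dot{\mathcal E}(R)}{\mathcal E'(R)}+O(P_{\rm sat}),
$$

uniformly in the direction. Thus $R\to\ln(E_0/\|Kf\|^2)$ in $C^1$, and the convergence of ψ follows from Eq. (10). ∎

Consequently, the reference round trip converges in $C^1$, as $\varepsilon\to0$, to

$$
\mathcal T_N(\psi)=\Pi\left(\sqrt{E_0}\,Kf/\|Kf\|\right),
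$$

with f given by Eq. (6). This map does not depend on ρ.

### 3.4 Reduction to a scalar map

Write $\psi=\phi+\chi/N$, where χ lies in the real Banach space

$$
X=\{\chi\in H^4:\operatorname{Im}\chi(0)=0,\ \operatorname{Re}\chi'(0)=0\}.
$$

This form is preserved by $\mathcal T_N$. The number $x=2\chi(0)$ measures the peak power, since $|\psi(0)|^2=1+x/N+O(N^{-2})$. Define

$$
M(x)=\frac{\int s^2S(x-s^2)\,ds}{\int S(x-s^2)\,ds},\qquad F(x)=c-\tfrac12\operatorname{Re}\frac{M(x)}{\sigma^2}.
$$

The Gaussian integrals give

$$
M(x)=\frac1{2\zeta_-}+\frac12\left(\frac1{\zeta_+}-\frac1{\zeta_-}\right)\frac{qe^{2ix}}{1+qe^{2ix}},\qquad q=\frac{A_+}{A_-}\left(\frac{\zeta_-}{\zeta_+}\right)^{1/2}.\tag{11}
$$

Since $0<|q|<1$, the denominator never vanishes. Equation (11) extends smoothly to ν = 0.

**Lemma 3.** For fixed C, c and $\nu>0$,

$$
N[\mathcal T_N(\phi+\chi/N)-\phi]\to\tfrac12\left[F(x)+M(x)\,t^2/\sigma^2\right]\phi\tag{12}
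$$

in $C^1$, uniformly on bounded subsets of X. Moreover,

$$
b\big(\mathcal T_N(\psi)\big)=\Lambda-\frac{2\Lambda^2}{N}\operatorname{Re}M(x)+o(1/N).\tag{13}
$$

*Proof.* The argument of $S_N$ is

$$
y=N(e^{-t^2}-1)+2\operatorname{Re}(\phi^*\chi)+|\chi|^2/N.
$$

For $|t|>1/2$ and large N, we have $y\le-N/5$. By Eq. (8), this part of f and its χ-derivative are exponentially small in $L^2$. They remain exponentially small in $H^5$ after K is applied.

For $|t|\le1/2$, put $t=s/\sqrt N$. Then $y\le{\rm const}-s^2/2$. The condition $\operatorname{Re}\chi'(0)=0$ removes the term linear in s, so

$$
y=x-s^2+O\big((1+s^4)/N\big),\qquad\dot y=\dot x+O\big((1+s^2)/N\big).
$$

Here a dot denotes the derivative in a unit direction of X. With Eq. (8), this gives

$$
f=S_N(x-s^2)+O\big(N^{-1}(1+s^4)e^{-\nu s^2/8}\big).
$$

Likewise, $\dot f=S_N'(x-s^2)\dot x$ with the same error bound.

Define the moments $\mu_j=\sqrt N\int_{|t|\le1/2}t^jf\,dt$. The leading term of f is even, so $\mu_1=O(N^{-3/2})$. Dominated convergence gives $\mu_0\to\int S(x-s^2)ds\ne0$ and $N\mu_2/\mu_0\to M(x)$. Taylor expansion of the convolution kernel gives, in $H^5$,

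$$
\sqrt N\,\phi*f=\mu_0\phi-\mu_1\phi'+\tfrac12\mu_2\phi''+O(N^{-3/2}).
$$

All these statements also hold after one χ-derivative. Hence Kf is a nonzero complex multiple of

$$
\phi+\frac{M(x)\phi''+o(1)}{2N},\tag{14}
$$

with the error small in $C^1$.

Normalization and Π are $C^1$ at φ, so only their derivatives contribute to the limit. The correction $\phi''=(t^2/\sigma^2-1/\sigma)\phi$ is even and causes no time shift. The limit in Eq. (12) is therefore $\frac12(x'+Mt^2/\sigma^2)\phi$ for some constant $x'$. The phase convention makes $x'$ real. The energy condition $\|\mathcal T_N(\psi)\|^2=\sqrt\pi(1+c/N)$ gives $x'+\frac12\operatorname{Re}(M/\sigma^2)=c$. Thus $x'=F(x)$.

Finally, at frequency ϖ, the spectral density of Eq. (14) is to first order proportional to $e^{-\varpi^2/2\Lambda}(1-\varpi^2\operatorname{Re}M/N)$. Its normalized second moment gives Eq. (13). ∎

The limit in Eq. (12) depends on χ only through x, and sends x to F(x). Every stable periodic orbit of F therefore gives a stable orbit of this limit map. By Lemma 1, it also gives one of $\mathcal T_N$ for large N.

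### 3.5 Orbits with prescribed amplitudes and phases

**Lemma 4.** Let $a_0,\dots,a_{n-1}$ be distinct real numbers, and let $\vartheta_0,\dots,\vartheta_{n-1}$ be any angles. There is $h>0$ with the following property. For ν = 0 and all large $|C|$, one can choose c so that F has a period-n orbit $x_k$ with multiplier zero and, as $|C|\to\infty$,

$$
x_k/\Lambda\to ha_k,\qquad\operatorname{Re}M(x_{k-1})\to{\rm const}+ha_k,\qquad e^{i\tau x_k}\to e^{i\vartheta_k}.\tag{15}
$$

*Proof.* Relabel cyclically so that $a_0$ is the largest value. Write $F=c+\Lambda m_C$, where

$$
m_C=-\frac{\operatorname{Re}[(1+iC)^2M]}{1+C^2}.
$$

As $|C|\to\infty$, $m_C\to m=\operatorname{Re}M$ with all derivatives.

By Eq. (11), M travels once around a circle, with nonzero speed, in each period π. Thus m has one nondegenerate maximum and one nondegenerate minimum per period, and no other critical points. Let $\xi^\infty_{n-1}$ be the maximum point. For small $h>0$, we can choose $\xi_0^\infty,\dots,\xi_{n-2}^\infty$ with

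$$
m(\xi_k^\infty)=m(\xi_{n-1}^\infty)-h(a_0-a_{k+1}),\qquad m'(\xi_k^\infty)\ne0.
$$

Since τ is irrational, the points $e^{i\pi\tau l}$ become dense on the unit circle when l runs through increasingly long blocks of consecutive integers. This is uniform in the position of the block. We can therefore choose integers $l_k$ within $\sqrt\Lambda$ of $\Lambda ha_k/\pi$ such that $e^{i\tau(\xi_k^\infty+\pi l_k)}\to e^{i\vartheta_k}$.

Let $\xi_{n-1}$ be the maximum point of $m_C$ near $\xi_{n-1}^\infty$. For the remaining $\xi_k$, solve

$$
m_C(\xi_k)=m_C(\xi_{n-1})-\frac{\xi_0-\xi_{k+1}+\pi(l_0-l_{k+1})}{\Lambda},\qquad0\le k\le n-2.
$$

As $|C|\to\infty$, this system converges in $C^1$ to the preceding uncoupled equations, whose Jacobian is invertible. Hence it has a solution with $\xi_k\to\xi_k^\infty$.

Put $x_k=\xi_k+\pi l_k$ and $c=x_0-\Lambda m_C(\xi_{n-1})$. Then $F(x_k)=x_{k+1}$ for all k modulo n, and Eq. (15) holds. The multiplier vanishes because $m_C'(x_{n-1})=0$. ∎

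By Lemma 1, this orbit persists for small $\nu>0$. Section 3.4 then gives a stable orbit $\psi_k$ of $\mathcal T_N$. Its peak powers are distinct, so its minimal period is n. By Section 3.3 and Lemma 1, it persists in the reference cavity for every fixed ρ and all sufficiently small ε.

So far we have considered only perturbations in $X$ with the launched polarization. However, the reference map $\Pi\mathcal R_p$ sends every nearby two-component field into that class. Allowing all two-component perturbations therefore adds no nonzero spectrum.

### 3.6 Return to the full model

**Lemma 5.** Let $p_0$ be a reference cavity with the orbit $\mathbf U_k$ just constructed. For p near $p_0$, the map $\mathcal R_p:H^4\to H^5$ is $C^1$ near each $\mathbf U_k$. The map and its derivative are jointly continuous in $(p,\mathbf U)$ at $(p_0,\mathbf U_k)$. So is the field at the coupler, in $H^4$.

*Proof.* Rescale each fiber to unit length.

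In a passive fiber, the linear part of Eq. (1) generates isometries of every Sobolev space. They are strongly continuous in p and change by $O(|p-p_0|)$ as operators from $H^4$ to $H^1$. The nonlinearity is polynomial, and $H^1$ and $H^4$ are algebras. Duhamel's formula and Gronwall's inequality therefore give three facts near the reference solution:

- The solution exists over the whole fiber and depends continuously on $(p,\mathbf U)$ in $H^4$.
- Its derivative with respect to $\mathbf U$ is uniformly bounded on $H^1$ and on $H^4$.
- That derivative is continuous in $(p,\mathbf U)$ as an operator from $H^4$ to $H^1$.

These properties survive composition with the other passive fibers and the Jones matrices.

In the EDF, first regard $g(z)>0$ as a given continuous function. The linear propagator from $z'$ to z is a unitary Fourier multiplier times

$$
\exp\left[\tfrac12\left(1-\varpi^2/\Omega_g^2\right)\int_{z'}^zg\right].
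$$

It is bounded on $H^4$ and has norm $O((z-z')^{-1/2})$ from $H^4$ to $H^5$. The same bounds hold for its derivatives with respect to $g\in C[0,1]$. Indeed, $|\int\dot g|\le{\rm const}\,\|\dot g\|_\infty\int g$, and $\xi^je^{-\xi}$ is bounded for $\xi\ge0$.

Duhamel's formula and Eq. (2) thus form a smooth system for $(\mathbf U,g)\in C([0,1];H^4)\times C[0,1]$, with bounds uniform in the unitary factor. At γ = 0, eliminating $\dot{\mathbf U}$ from its linearization leaves a Volterra equation of the second kind for $\dot g$. This equation has a bounded kernel, is invertible, and does not involve the unitary factor.

The implicit function theorem now shows that the EDF map differs from its γ = 0 counterpart by $O(|\gamma|)$ in $C^1(H^4\to H^5)$, uniformly in the other nearby parameters. The gain of one derivative follows by integrating $(z-z')^{-1/2}$.

The γ = 0 map is given by formulas of the form (10), followed by a unitary factor. Because it contains a Gaussian filter, it is smooth from $L^2$ to $H^5$, jointly in the input and the parameters. Composing it with the passive section, and adding the $O(|\gamma|)$ remainder, proves the lemma. ∎

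By Lemmas 1 and 5, the stable pulse persists for all p in a neighborhood of $p_0$. Its component energies and powers converge to their reference values as $p\to p_0$. It therefore suffices to establish the strict inequalities of Theorem 1 in a reference cavity.

### 3.7 Polarization patterns: proof of Theorem 1

With $I_k=|\psi_k|^2$, define

$$
J_k=\int I_kW_\tau(I_k)\,dt,\qquad Q_k=\int I_k|W_\tau(I_k)|^2dt,\qquad b_k=b(\psi_k).
$$

These quantities are independent of ρ and ε. Section 3.2 and Eq. (9) give, at the coupler,

$$
E(k)=E_0-\rho\varepsilon b_k+o(\varepsilon),\quad\int u^*v\,dt=\varepsilon J_k+o(\varepsilon),\quad\int|v|^2dt=\varepsilon^2Q_k+o(\varepsilon^2).\tag{16}
$$

Substitute $t=s/\sqrt N$ and use Eqs. (7) and (8), as in Lemma 3. As $N\to\infty$,

$$
\frac{2\sqrt N}{\sqrt\pi\,e^{\nu N}}J_k\to e^{\nu x_k}\sum_\pm\frac{A_\pm e^{\pm i\tau x_k}}{\sqrt{\nu\pm i\tau}},
$$

$$
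\frac{4\sqrt N}{\sqrt\pi\,e^{2\nu N}}Q_k\to e^{2\nu x_k}\left[\frac{|A_+|^2+|A_-|^2}{\sqrt{2\nu}}+2\operatorname{Re}\frac{A_+A_-^*e^{2i\tau x_k}}{\sqrt{2\nu+2i\tau}}\right].
$$

The first term in the last expression diverges as $\nu\to0$. Its dependence on k nevertheless disappears, because $(e^{2\nu x_k}-1)/\sqrt\nu\to0$ at fixed C.

Write $f_k\simeq g_k$ if $f_k={\rm const}+\kappa(g_k+\text{error}_k)$, where the constant and $\kappa>0$ are independent of k, and the errors become arbitrarily small under the successive choices of $|C|$, ν and N. Equations (13) and (15) and the two limits above give

$$
-b_k\simeq a_k,\qquad J_k\simeq B_+e^{i\vartheta_k}+B_-e^{-i\vartheta_k},\qquad Q_k\simeq\operatorname{Re}\left(Be^{2i\vartheta_k}\right).\tag{17}
$$

Here $B_\pm=A_\pm e^{\mp i\pi/4}$ and $B=A_+A_-^*e^{-i\pi/4}\ne0$. Thus the $a_k$ control the total energy, while the $\vartheta_k$ independently control how it is shared. In each case below, we first perturb the targets slightly, if needed, so that the $a_k$ are distinct.

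**Fiber axes, θ = 0.** Take $a_k=a^{(1)}_k$. Choose $\vartheta_k$ so that $\operatorname{Re}(Be^{2i\vartheta_k})=h'a_k^{(2)}$, with $h'>0$ small. For ρ = 1 and small ε, Eqs. (16) and (17) give Eq. (4). The case θ = π/2 follows by exchanging the labels.

For the powers at the pulse peak, use instead

$$
I_k(0)\simeq a_k,\qquad I_k(0)|W_\tau(I_k(0))|^2\simeq\operatorname{Re}\left(A_+A_-^*e^{2i\vartheta_k}\right),
$$

which follow from Eqs. (7) and (15). Choose $\vartheta_k$ in the same way.

**General basis, 0 < θ < π/2.** Equation (16) gives

$$
E_1(k)=\cos^2\theta\,E(k)+\varepsilon\sin2\theta\,\operatorname{Re}(e^{-i\Phi}J_k)+o(\varepsilon).
$$

Take $a_k=a_k^{(1)}+a_k^{(2)}$ and $d_k=a_k^{(1)}-\cos^2\theta\,a_k$. The function

$$
\operatorname{Re}\left[e^{-i\Phi}(B_+e^{i\vartheta}+B_-e^{-i\vartheta})\right]
$$

is a sinusoid in ϑ with amplitude at least $|A_-|-|A_+|>0$. Choose $\vartheta_k$ so that it equals $h'd_k$, with $h'>0$ small.

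By Eq. (17), there are $\kappa_1,\kappa_2>0$, independent of ρ and ε, such that

$$
-b_k={\rm const}+\kappa_1(a_k+\text{error}),\qquad\sin2\theta\,\operatorname{Re}(e^{-i\Phi}J_k)={\rm const}+\kappa_2(d_k+\text{error}).
$$

Set $\rho=\kappa_2/\kappa_1$ and take ε small. Then $E_1$ and $E_2=E-E_1$ satisfy Eq. (4) with $\Delta_1=\Delta_2=\varepsilon\kappa_2$. Also $E_2/E_1\to\tan^2\theta$ as $\varepsilon\to0$. Section 3.6 completes the proof. ∎

### 3.8 Period-one components: proof of Theorem 2

**Period doubling.** Take $a_0>a_1$, and choose the phases so that $\operatorname{Re}(Be^{2i\vartheta_0})>\operatorname{Re}(Be^{2i\vartheta_1})$. The components u and v are then synchronous.

Now lengthen SMF2 by $z_1\in[0,\pi/(2\sqrt3)]$ and shorten SMF3 by $z_1/T$. The reference round-trip map is unchanged, and so is $E(k)$. In the output formulas (17), $\vartheta_k$ is replaced by $\vartheta_k+\sqrt3z_1$. Thus $Q_0-Q_1$ has opposite signs at the two ends of the interval. For small ε, the energy of u remains larger on pass 0 throughout.

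The same strict inequalities hold after any sufficiently small fixed perturbation of the parameters along this compact family. The orbit is the fixed point of a uniform contraction, so it depends continuously on $z_1$. By the intermediate value theorem, the two energies of v are equal at some $z_1$. This proves (a).

**Period tripling.** Take distinct $a_0,a_1,a_2$ and $\vartheta_k=2\pi k/3$. Since $|B_+|\ne|B_-|$, the real-linear map $\xi\mapsto B_+\xi+B_-\xi^*$ is invertible. By Eq. (17), we can therefore arrange that $J_0,J_1,J_2$ are not collinear and that $b_0,b_1,b_2$ are distinct.

For $\mathbf e_1=(1,Z)/\sqrt{1+|Z|^2}$, the exact component energy satisfies

$$
(1+|Z|^2)E_1=\int|u|^2dt+2\operatorname{Re}\left(Z^*\!\int u^*v\,dt\right)+|Z|^2\int|v|^2dt.
$$

Multiply the two equations $E_1(k)=E_1(0)$, $k=1,2$, by $(1+|Z|^2)/\varepsilon$. By Eq. (16), they converge, with their Z-derivatives, to

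$$
2\operatorname{Re}[Z^*(J_k-J_0)]=\rho(b_k-b_0),\qquad k=1,2.
$$

This real linear system is invertible. Its solution is nonzero and proportional to ρ, so we can choose ρ to make $|Z|=1$.

The implicit function theorem gives a nearby exact solution for small ε, and then for every sufficiently nearby cavity. In that basis, $E_1$ is constant and the splitting ratio is close to 1:1. The total energy takes three distinct values, and hence so does $E_2$. This proves (b). ∎

## 4. Conclusions

A single polarizer imposes no restriction on how the two component energies of an NPR laser can be ordered from pass to pass. Every pair of orderings occurs at every period, in stable pulses and on open sets of parameters. This gives existence proofs for the three kinds of period-doubling eigenstate observed in [8]. It also establishes asynchronous period tripling and a tripled state with an exactly period-one component.

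These results concern the model, and they do not locate the new states at the parameter values of [8]. The construction uses very large gain, strong saturation, large nonlinear phase and weak dispersion in the passive fibers. The relative modulation of the total energy is small, and in the fiber-axis basis v is weak. The observables are the component energies and the powers at the pulse peak, not the separate maxima of the two components. We have not estimated the size of the parameter sets or proved self-starting. Finding the same patterns at experimentally convenient parameters remains open.

## References

1. N. Akhmediev, J. M. Soto-Crespo, and G. Town, Phys. Rev. E **63**, 056602 (2001).
2. J. M. Soto-Crespo, M. Grapinet, P. Grelu, and N. Akhmediev, Phys. Rev. E **70**, 066612 (2004).
3. Z. Wang, A. Coillet, S. Hamdi, Z. Zhang, and P. Grelu, "Spectral pulsations of dissipative solitons in ultrafast fiber lasers: period doubling and beyond," arXiv:2204.13476.
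4. F. Li, P. K. A. Wai, and J. N. Kutz, J. Opt. Soc. Am. B **27**, 2068 (2010); J. N. Kutz et al., arXiv:2211.11748.
5. V. Shinglot and J. Zweck, "The essential spectrum of periodically stationary pulses in lumped models of short-pulse fiber lasers," arXiv:2508.01133.
6. L. M. Zhao et al., "Period-doubling of vector solitons in a ring fiber laser," Opt. Commun. **281**, 5614 (2008).
7. Z. Huang et al., Adv. Photon. Nexus **2**, 066007 (2023).
8. X. Yao, L. Li, A. Komarov, M. Klimczak, D. Tang, D. Shen, L. Su, and L. Zhao, "Period doubling eigenstates in a fiber laser mode-locked by nonlinear polarization rotation," Opt. Express **28**, 9802 (2020). Comparisons here refer to the preprint arXiv:1911.07342.
9. D. Y. Tang, L. M. Zhao, B. Zhao, and A. Q. Liu, Phys. Rev. A **72**, 043816 (2005); arXiv:0910.5810.
10. H. G. Winful, Opt. Lett. **11**, 33 (1986).
11. S. Trillo et al., Appl. Phys. Lett. **49**, 1224 (1986).
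12. R. H. Stolen, J. Botineau, and A. Ashkin, Opt. Lett. **7**, 512 (1982).
13. D. J. Kuizenga and A. E. Siegman, IEEE J. Quantum Electron. **6**, 694 (1970).
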